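\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[A short proof of independence for Lotka-Volterra systems]{A short proof of algebraic independence for multiple Lotka-Volterra systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider finitely many complex Lotka-Volterra systems
\[
\begin{cases}
X' = a_iXY + b_iX \\
Y' = c_iXY + d_iY
\end{cases}
\]
with $a_ic_i \neq 0$ and $b_i \neq d_i$. Duan, Eagles and Jimenez proved that rescaling and swapping the coordinates account for all algebraic relations among their non-constant, non-degenerate solutions. We give a short proof that uses only Laurent expansions on an algebraic curve and the fact that a function without poles is constant. It works over any differential base field of characteristic zero, and allows $b_i$ and $d_i$ to be non-constant. The same local computation recovers the classification of invariant curves when $b_i = d_i$.
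\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic question about a system of algebraic differential equations is which algebraic relations its solutions can satisfy. The usual first step is to look at one solution at a time. A planar system is \emph{strongly minimal} if
\[ \trdeg(x,y/K) \in \{0,2\} \]
for every solution $(x,y)$ and every differential field $K$ containing the coefficients. One then studies relations among several solutions, typically with the help of the model theory of differential fields.

This article concerns the classical Lotka-Volterra system
\[
\begin{cases}
X' = aXY + bX \\
Y' = cXY + dY
\end{cases}
\tag{$LV_{a,b,c,d}$}
\]
and its \emph{non-degenerate} solutions, those with $xy \neq 0$. For $b/d \notin \mathbb{Q}$, Duan and Nagloo \cite{DN} proved that these form a strongly minimal set, and that distinct non-constant ones are algebraically independent. Duan, Eagles and Jimenez \cite{DEJ} extended strong minimality to all $b \neq d$, following a suggestion of Jaoui, and determined the relations between solutions of different systems. Our goal is a simpler proof of their main theorem.

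\begin{thmx}[Duan-Eagles-Jimenez]\label{thm: A}
For $1 \leq i \leq m$, let $a_i,b_i,c_i,d_i \in \mathbb{C}$ satisfy $a_ic_i \neq 0$ and $b_i \neq d_i$. In a differential field extension of $\mathbb{C}$, let $(x_i,y_i)$ be a non-constant, non-degenerate solution of $LV_{a_i,b_i,c_i,d_i}$. Then
\[ \trdeg(x_1,y_1,\dots,x_m,y_m/\mathbb{C}) = 2m, \]
unless one of the following holds for some $i \neq j$:
\begin{itemize}
\item $(b_i,d_i) = (b_j,d_j)$ and $(c_ix_i,a_iy_i) = (c_jx_j,a_jy_j)$,
\item $(b_i,d_i) = (d_j,b_j)$ and $(c_ix_i,a_iy_i) = (a_jy_j,c_jx_j)$.
\end{itemize}
\end{thmx}

The same system may occur several times in the list. The hypothesis $b_id_i \neq 0$, which is made in \cite{DEJ}, is not needed. In fact, Theorem \ref{thm: main} below replaces $\mathbb{C}$ by any differential field of characteristic zero, and lets $b_i \neq d_i$ be arbitrary elements of that field. The second theorem of \cite{DEJ} comes out of the same argument.

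\begin{thmx}[Duan-Eagles-Jimenez]\label{thm: B}
Let $a,b,c \in \mathbb{C}$ with $ac \neq 0$. Over an algebraically closed differential field $K \supseteq \mathbb{C}$, the irreducible invariant curves of $LV_{a,b,c,b}$ are the two axes and the lines $cX - aY = z$, where $z \in K$ and $z' = bz$.
\end{thmx}

Let us compare the methods. The only earlier proof of Theorem \ref{thm: A} that we know is the one in \cite{DEJ}, and it has three stages. Strong minimality is deduced from a criterion of Jaoui \cite{Jaoui} and a structure theorem of Jaoui and Moosa \cite{JM}. The trichotomy theorem of Hrushovski and Sokolovi\'c \cite{HS} then reduces the problem to two solutions. These are treated by generalizing a theorem of Brestovski \cite{Brestovski} with invariant volume forms.

We use none of these results. Our starting point is that, when $b \neq d$, \emph{solutions have no poles}. To see why, take $a=c=1$ and let $x,y$ be meromorphic functions of time. At a pole of either one, both must have a simple pole with residue $-1$. Then the derivative $(x-y)' = bx-dy$ has residue $d-b \neq 0$, which is absurd. Lemma \ref{lem: no poles} carries out this computation on an algebraic curve, and we apply it twice.
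\begin{itemize}
\item A solution of transcendence degree one would give a non-constant function without poles on a projective curve. This is strong minimality.
\item If a solution $(x,y)$ is algebraic over another solution $(u,w)$, then $\frac{u}{x}\frac{\partial x}{\partial u}$ has no poles. It follows that $x$ and $y$ are monomials in $u,w$, and the equations leave only $(u,w)$ and $(w,u)$.
\end{itemize}
Both steps hold over an arbitrary differential field. We can therefore pass from two solutions to $m$ by adjoining solutions to the base field, with no appeal to the trichotomy.

Several ingredients come from earlier work. The closest is the proof of strong minimality for Poizat equations by Freitag, Jaoui, Marker and Nagloo \cite[Theorem 3.1]{FJMN}. They expand in Puiseux series, split the derivation as we do in Lemma \ref{lem: local}, and find a residue obstruction. Duan and Nagloo \cite{DN} applied that technique to Lotka-Volterra systems, together with a bound on the degree of non-minimality \cite{FJM}. The identities for $x-y$ are taken from \cite{DN,DEJ}, where they serve to put the system in Brestovski's form. The use of valuations in differential algebra is much older \cite{Rosenlicht,Matsuda}, as is the study of logarithmic obstructions to poles of quadratic systems \cite{Hille,DM}. A precedent for proving independence directly over an arbitrary base field is Nishioka's work \cite{Nishioka} on the first Painlev\'e equation. Our contribution is to show that one lemma on poles gives both strong minimality and, through monomials, the full classification of relations.

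\medskip

Section \ref{sec: prelim} recalls the two textbook facts that we use and computes a derivation in a local parameter. Section \ref{sec: LV} contains the proofs. Strong minimality is established in subsection \ref{subsec: sm}, Theorem \ref{thm: A} in subsection \ref{subsec: ortho}, and Theorem \ref{thm: B} in subsection \ref{subsec: b=d}.

\section{Preliminaries}\label{sec: prelim}

All fields have characteristic zero, and $\mathbb{C}$ carries the zero derivation.

\subsection{Derivations and function fields}

The first fact can be found in \cite[Chapter VIII, \S 5]{Lang}.

\begin{fact}\label{fact: der}
Let $M \subseteq L \subseteq \Omega$ be fields, with $L$ algebraic over $M$. Every derivation $M \to \Omega$ extends uniquely to a derivation $L \to \Omega$. In particular, if $M$ is a differential field, then so is $M^{\alg}$, and every field between them is a differential subfield.
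\end{fact}

By a \emph{function field} $L/E$ we mean a finitely generated extension of transcendence degree one of an algebraically closed field $E$. A \emph{place} is a surjective valuation $v \colon L^\times \to \mathbb{Z}$ that is trivial on $E$, with $v(0) = \infty$. It is a \emph{zero} of $f$ if $v(f) > 0$, and a \emph{pole} of $f$ if $v(f) < 0$. For the second fact, see \cite[Sections 1.1 and 4.2]{Stichtenoth}.

\begin{fact}\label{fact: curves}
Let $L/E$ be a function field.
\begin{enumerate}
\item Every element of $L \setminus E$ has a zero and a pole.
\item If $v$ is a place and $v(t) = 1$, then $L$ embeds over $E(t)$ into $E((t))$ in such a way that $v$ becomes the order in $t$.
\end{enumerate}
\end{fact}

When working at a place, we fix such a $t$ and identify elements of $L$ with their Laurent series. We write $\partial_t$ for the usual derivative of Laurent series, and $\overline{f}$ for the constant term of $f \in E[[t]]$. For $f \neq 0$ we have
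\begin{equation}\label{eq: log}
t\,\partial_t f/f \in v(f) + tE[[t]].
\end{equation}
For $u \in L \setminus E$, let $\partial_u \colon L \to L$ be the derivation that vanishes on $E$ and sends $u$ to $1$. By the uniqueness in Fact \ref{fact: der}, we have $\partial_u f = \partial_t f/\partial_t u$ at every place. In particular, the kernel of $\partial_u$ is $E$.

\subsection{A derivation in a local parameter}

Now let $L/E$ be a function field with a derivation $f \mapsto f'$ on $L$. We do not assume that it maps $E$ into $E$.

\begin{defn}
A place $v$ is \emph{admissible} if $v(e') \geq 0$ for all $e \in E$. At such a place, for $f = \sum e_nt^n$ with $e_n \in E$, we set
\[ f^* = \sum e_n' t^n. \]
This sum converges $t$-adically in $E((t))$, and $v(f^*) \geq v(f)$.
\end{defn}

\begin{lem}\label{lem: local}
At an admissible place $v$, every $f \in L$ satisfies
\begin{equation}\label{eq: chain}
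f' = f^* + t'\,\partial_t f.
\end{equation}
Put $N = 1 - v(t')$ and let $f \neq 0$.
\begin{enumerate}
\item[(i)] If $N \leq 0$, then $v(f'/f) \geq 0$.
\item[(ii)] If $N > 0$ and $v(f) \neq 0$, then $v(f'/f) = -N$.
\end{enumerate}
\end{lem}

\begin{proof}
Both sides of \eqref{eq: chain} are derivations $L \to E((t))$. They agree on $E$ and on $t$, hence on $L$ by Fact \ref{fact: der}. Thus
\[ \frac{f'}{f} = \frac{f^*}{f} + \frac{t'}{t} \cdot \frac{t\,\partial_t f}{f}. \]
Since $v(f^*/f) \geq 0$ and $v(t'/t) = -N$, both assertions follow from \eqref{eq: log}.
\end{proof}

\section{Lotka-Volterra systems}\label{sec: LV}

If $a$ and $c$ are non-zero constants, the rescaling $(x,y) \mapsto (cx,ay)$ turns $LV_{a,b,c,d}$ into $LV_{1,b,1,d}$, which we abbreviate to $LV_{b,d}$. From now on, \emph{solution} means non-degenerate solution. A solution of $LV_{b,d}$ is thus a pair of non-zero elements with
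\[ x'/x = y + b, \qquad y'/y = x + d. \]
Swapping $x$ and $y$ gives a solution of $LV_{d,b}$. The difference $z = x-y$ satisfies
\begin{equation}\label{eq: z}
z' = bx - dy, \qquad (b-d)x = z' - dz.
\end{equation}

\subsection{Poles and strong minimality}\label{subsec: sm}

\begin{lem}\label{lem: no poles}
Let $L/E$ be a function field with a derivation on $L$, let $b,d \in E$, and let $(x,y) \in L^2$ be a solution of $LV_{b,d}$. Let $v$ be an admissible place. Then $v(x-y) \geq 0$. If $b \neq d$, then also $v(x) \geq 0$ and $v(y) \geq 0$.
\end{lem}

\begin{proof}
There is nothing to prove unless $x$ or $y$ has a pole at $v$, so by symmetry assume $v(x) < 0$. We must show that $v(z) \geq 0$ and $b = d$, where $z = x-y$.

Since $y'/y = x+d$ has a pole, Lemma \ref{lem: local}(i) gives $N > 0$. Part (ii) applied to $x$ gives $v(y+b) = -N$, so $v(y) = -N$. Applied to $y$, it now gives $v(x) = -N$. Hence $v(z') \geq -N$ by \eqref{eq: z}. If $z$ had a pole, part (ii) would give $v(z') = v(z) - N < -N$. Therefore $v(z) \geq 0$.

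It follows that $z' = z^* + t'\,\partial_t z$ has order at least $1-N$, and so does $z' - dz = (b-d)x$. As $v(x) = -N$, this forces $b = d$.
\end{proof}

\begin{thm}\label{thm: sm}
Let $K$ be an algebraically closed differential field and let $b,d \in K$ be distinct. If $(x,y)$ is a solution of $LV_{b,d}$ in a differential field extension of $K$, then either $x,y \in K$, or $x$ and $y$ are algebraically independent over $K$.
\end{thm}

\begin{proof}
Otherwise the differential field $K(x,y)$ is a function field over $K$. All its places are admissible, because the derivation maps $K$ into $K$. By Lemma \ref{lem: no poles}, neither $x$ nor $y$ has a pole. So $x,y \in K$ by Fact \ref{fact: curves}, a contradiction.
\end{proof}

\subsection{Orthogonality and disintegration}\label{subsec: ortho}

We begin with two solutions. In the next lemma and theorem, we assume the following:
\begin{itemize}
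\item $K$ is an algebraically closed differential field, and $b,d,b_0,d_0 \in K$ satisfy $b \neq d$ and $b_0 \neq d_0$,
\item $(x,y)$ and $(u,w)$ are solutions of $LV_{b,d}$ and $LV_{b_0,d_0}$ respectively, and neither lies in $K^2$,
\item $x,y \in K(u,w)^{\alg}$.
\end{itemize}
By Theorem \ref{thm: sm}, each of the two pairs is algebraically independent over $K$. Fix compatible systems of roots of $u$ and $w$ in $K(u,w)^{\alg}$. The elements $u^rw^s$ with $r,s \in \mathbb{Q}$ are then linearly independent over $K$. We call $\lambda u^rw^s$, with $\lambda \in K^\times$, a \emph{monomial}.

\begin{lem}\label{lem: monomial}
Both $x$ and $y$ are monomials.
\end{lem}

\begin{proof}
Let $E = K(w)^{\alg}$ and $L = E(u,x,y)$. Then $L/E$ is a function field, and $L$ is a differential field because it is algebraic over $K(u,w)$. For $e \in E$, differentiating its minimal equation over $K(w)$ gives $e' \in E + Ew' = E + Eu$. So every place with $v(u) = 0$ is admissible. We claim that
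\[ h = \frac{u\,\partial_u x}{x} \in L \]
has no pole at any place $v$.

Suppose first that $v(u) \neq 0$. By \eqref{eq: log},
\begin{equation}\label{eq: h}
h = \frac{t\,\partial_t x/x}{t\,\partial_t u/u} \in \frac{v(x)}{v(u)} + tE[[t]].
\end{equation}

Suppose next that $v(u) = 0$, and put $\alpha = \overline{u} \in E^\times$. The map $D(e) = \overline{e'}$ is a derivation of $E$ that extends the derivation of $K$, and $Dw = w(\alpha + d_0)$. By \eqref{eq: chain}, the element $t'\,\partial_t u = u' - u^*$ is a power series with constant term
\[ \alpha(w + b_0) - D\alpha. \]
If this were zero, then $(\alpha,w)$ would be a solution of $LV_{b_0,d_0}$ in the differential field $(E,D)$, of transcendence degree one over $K$. Theorem \ref{thm: sm} excludes this, so $v(t'\,\partial_t u) = 0$. Using \eqref{eq: chain} again, we get
\[ h = u \cdot \frac{t'\,\partial_t x/x}{t'\,\partial_t u} = u \cdot \frac{y + b - x^*/x}{t'\,\partial_t u}. \]
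Here $v(x^*/x) \geq 0$, and $v(y) \geq 0$ by Lemma \ref{lem: no poles}. Hence $v(h) \geq 0$, which proves the claim.

By Fact \ref{fact: curves} we have $h \in E$, and \eqref{eq: h} at a zero of $u$ shows that $h$ is a rational number $r = p/q$. Then $\partial_u(x^q/u^p) = 0$, so $x/u^r \in E = K(w)^{\alg}$. Exchanging the roles of $u$ and $w$ gives $s \in \mathbb{Q}$ with $x/w^s \in K(u)^{\alg}$. Therefore
\[ \frac{x}{u^rw^s} \in K(w)^{\alg} \cap K(u)^{\alg} = K. \]
The same argument applied to $(y,x)$ shows that $y$ is a monomial.
\end{proof}

\begin{thm}\label{thm: two}
Under the assumptions above, one of the following holds:
\begin{itemize}
\item $(b,d) = (b_0,d_0)$ and $(x,y) = (u,w)$,
\item $(b,d) = (d_0,b_0)$ and $(x,y) = (w,u)$.
\end{itemize}
\end{thm}

\begin{proof}
Write $x = \lambda u^rw^s$. Since $x \notin K$, we may assume $r \neq 0$, after exchanging $(u,b_0)$ with $(w,d_0)$ if necessary. Taking the logarithmic derivative gives
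\[ y = x'/x - b = rw + su + \kappa \quad \text{for some } \kappa \in K. \]
But $y$ is a monomial, so $s = \kappa = 0$ and $y = rw$. Consequently
\[ \lambda u^r = x = y'/y - d = u + d_0 - d. \]
This forces $r = \lambda = 1$ and $d = d_0$. Thus $(x,y) = (u,w)$, and $b = x'/x - y = b_0$.
\end{proof}

We now pass to any number of solutions. Theorem \ref{thm: A} is the case $K = \mathbb{C}$ of the following result, since a non-constant solution does not lie in $\mathbb{C}^2$.

\begin{thm}\label{thm: main}
Let $K \subseteq F$ be differential fields. For $1 \leq i \leq m$, let $a_i,c_i$ be non-zero constants of $K$, let $b_i,d_i \in K$ be distinct, and let $(x_i,y_i) \in F^2$ be a solution of $LV_{a_i,b_i,c_i,d_i}$ that is not algebraic over $K$. If $\trdeg(x_1,y_1,\dots,x_m,y_m/K) < 2m$, then one of the following holds for some $i \neq j$:
\begin{itemize}
\item $(b_i,d_i) = (b_j,d_j)$ and $(c_ix_i,a_iy_i) = (c_jx_j,a_jy_j)$,
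\item $(b_i,d_i) = (d_j,b_j)$ and $(c_ix_i,a_iy_i) = (a_jy_j,c_jx_j)$.
\end{itemize}
\end{thm}

\begin{proof}
By rescaling, assume $a_i = c_i = 1$ for all $i$. Inside $F^{\alg}$, consider the tower of differential fields
\[ K_0 = K^{\alg}, \qquad K_i = K_{i-1}(x_i,y_i)^{\alg}. \]
Some step $K_j/K_{j-1}$ has transcendence degree less than two, and then $x_j,y_j \in K_{j-1}$ by Theorem \ref{thm: sm}. Let $i$ be least such that $x_j,y_j \in K_i$, so that $1 \leq i < j$. The pair $(x_j,y_j)$ is not in $K_{i-1}^2$. Hence $K_i \neq K_{i-1}$, and $(x_i,y_i)$ is not in $K_{i-1}^2$ either. Now apply Theorem \ref{thm: two} over $K_{i-1}$, with $(u,w) = (x_i,y_i)$ and $(x,y) = (x_j,y_j)$.
\end{proof}

\begin{rem}
In model-theoretic terms, Theorems \ref{thm: sm} and \ref{thm: main} say that for $b \neq d$, the non-degenerate solutions of $LV_{a,b,c,d}$ form a strongly minimal, totally disintegrated set, and that two such sets are orthogonal if their unordered pairs $\{b,d\}$ differ.
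\end{rem}

\subsection{The \texorpdfstring{$b=d$}{b=d} case}\label{subsec: b=d}

Let $K \supseteq \mathbb{C}$ be an algebraically closed differential field. Extend its derivation to $K[X,Y]$ by defining $X'$ and $Y'$ through the equations of the system. For an irreducible $P \in K[X,Y]$, the curve $P = 0$ is \emph{invariant} if $P$ divides $P'$.

\begin{proof}[Proof of Theorem \ref{thm: B}]
By rescaling, assume $a = c = 1$. The axes are invariant. So is the line $X-Y = z$ when $z' = bz$, since then $(X-Y-z)' = b(X-Y-z)$.

Conversely, let $P = 0$ be an irreducible invariant curve other than the axes. The derivation passes to the fraction field $K(x,y)$ of $K[X,Y]/(P)$, in which $(x,y)$ is a solution of $LV_{b,b}$. This is a function field over $K$ whose places are all admissible. By Lemma \ref{lem: no poles}, the element $z = x-y$ has no pole, so $z \in K$. The curve is therefore the line $X-Y = z$, and $z' = bz$ by \eqref{eq: z}.
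\end{proof}

\end{document}
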